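\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\M}{\mathrm{MMD}}
\newcommand{\HS}{\mathrm{HSIC}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\kY}{k_{\mathcal{Y}}}
\newcommand{\kX}{k_{\mathcal{X}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Kernel-based ANOVA decomposition with dependent inputs -- Nonnegative terms and dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensitivity indices built on the maximum mean discrepancy (MMD) and on the Hilbert--Schmidt independence criterion (HSIC) have an ANOVA decomposition when the inputs are independent. Under dependence, the MMD formula produces negative terms, and both formulas credit inputs that the model does not use. We extend the two decompositions to dependent inputs. All terms are nonnegative, they add up exactly, and they vanish for interactions that are absent from the model. The MMD terms also reproduce the total indices of all groups of inputs at once, up to a factor that we call the accuracy. For every Gaussian copula we determine the best accuracy exactly: it is the inverse of a condition number. For Gibbs distributions of coupling strength $K<1$, with interactions of any order, it is at least $1-K$ in every dimension. For bounded couplings of any size, and for Markov fields of bounded degree, it is equivalent to the Efron--Stein constant of the inputs. This gives a necessary and sufficient condition for a dimension-free decomposition in these classes. Finally, we show that small maximal correlations alone are not enough.
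\end{abstract}

\section{Introduction}

Global sensitivity analysis (GSA) shares out the uncertainty of a model output among the inputs. Its standard tool is the ANOVA decomposition \citep{hoe48,sob93}, which gives each subset of independent inputs a nonnegative part of the variance. \citet{sdv21} extended this property from the variance to the whole output distribution, by proving ANOVA decompositions for indices based on the MMD and on HSIC. Both theorems assume independent inputs. Their proofs use Mercer's theorem, and the HSIC result also requires a product kernel.

Several later works address dependence. \citet{ili23} observed that the MMD identity remains true for dependent inputs by M\"obius inversion, but its terms can then be negative. \citet{lar26} proved that HSIC with suitable product kernels increases with the set of inputs, whatever their distribution. With such kernels, however, an input that the model never uses is credited as soon as it is correlated with one that it does use. A different line of work decomposes the model into hierarchically orthogonal components, under bounds on the input density \citep{sto94,hoo07,cha12,fer26} or on angles between subspaces \citep{ili25}. For additive models and Gaussian copulas, the variances of these components are comparable to the output variance in any dimension \citep{guo22}. For general models they are not: we give an example with arbitrarily weak correlations where the ratio is exponential in the number of inputs.

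In this paper we keep the formula of \citet{sdv21}, and add to the conditioning an auxiliary variable that makes the inputs independent. This gives nonnegative terms, together with one extra term which accounts for dependence. That step is elementary. The difficulty is that the auxiliary variable may absorb all the information. Our main results show that it can be chosen so that \emph{the total indices of all $2^d$ groups of inputs are preserved up to a factor which does not depend on the number $d$ of inputs}, for every model and every output kernel. This factor is exactly optimal for Gaussian copulas. For Gibbs distributions with bounded couplings and for sparse Markov fields, it is optimal up to a constant. To our knowledge no decomposition with these properties was available, even for Sobol' indices.

Several tools are borrowed. Hoeffding decompositions for conditionally independent variables are known, see for instance \citet{dec24}. Our auxiliary variables come from statistical mechanics: the random-cluster coupling of \citet{edw88}, and the Hubbard--Stratonovich transform as used by \citet{bau19} and \citet{eld22}. For one fixed group of inputs, our lower bound is a spectral gap estimate for a block sampler. Estimates of that kind are known for various spin systems \citep{bla19,cap21}, and our proof is related to the Bochner method of \citet{bou06}.

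Section \ref{sec:gsa} recalls the independent case and defines accuracy. Section \ref{sec:kernel} contains the decompositions, the bounds and a counterexample which delimits them. Estimation and examples are discussed in Sections \ref{sec:estim} and \ref{sec:ex}. All proofs are in Appendix \ref{sec:proofs}.

\section{Global sensitivity analysis}\label{sec:gsa}

The inputs $X_1,\ldots,X_d$ take values in standard Borel spaces and have joint distribution $P$. The output is $Y=\eta(X)$. We write $D=\{1,\ldots,d\}$, and $X_B$ and $X_{-B}$ for the inputs inside and outside $B\subseteq D$.

\subsection{MMD-based indices}

\begin{assumption}\label{as:kernel}
The output kernel $\kY$ is measurable, its reproducing kernel Hilbert space (RKHS) $\mathcal{G}$ is separable, and $\EE\kY(Y,Y)<\infty$.
\end{assumption}

This assumption is in force throughout, and no compactness or continuity is needed. Put $\Phi=\kY(Y,\cdot)$. For any random element $V$,
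\begin{equation*}
\EE\,\M^2(P_Y,P_{Y|V})=\EE\Vert\EE[\Phi|V]-\EE\Phi\Vert^2,\qquad \M^2_\tot=\EE\Vert\Phi-\EE\Phi\Vert^2 .
\end{equation*}
Two quantities describe the role of a group $B$, with or without independence:
\begin{equation*}
T(B)=\EE\Vert\Phi-\EE[\Phi|X_{-B}]\Vert^2,\qquad
\Upsilon(B)=\inf_{(g_l)}\EE\Big\Vert\Phi-\sum_{l\in B}g_l(X_{-l})\Big\Vert^2 ,
\end{equation*}
where the $g_l$ are square integrable. The \emph{total index} $T(B)$ is the error made by ignoring $X_B$ \citep{har18}. The \emph{superset importance} $\Upsilon(B)$ is the error made by ignoring the joint interaction of the inputs in $B$; it was introduced for independent inputs by \citet{liu06}. For a scalar model $f(X)$ with the linear kernel we write $T_f$ and $\Upsilon_f$.

For independent inputs, the terms of \citet{sdv21} are
\begin{equation}\label{eq:source}
m_A=\sum_{B\subseteq A}(-1)^{|A|-|B|}\,\EE\,\M^2(P_Y,P_{Y|X_B}).
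\end{equation}
His theorem amounts to saying that these are nonnegative numbers such that
\begin{equation}\label{eq:exact}
\sum_{A\cap B\neq\emptyset}m_A=T(B)\qquad\text{for all }B\subseteq D.
\end{equation}
Now take $Y=X_1$, the linear kernel, and two standard Gaussian inputs with correlation $r\neq0$. Then (\ref{eq:source}) gives $m_{\{2\}}=r^2$ and $m_{\{1,2\}}=-r^2$.

\subsection{Accuracy of a decomposition}

We will see that (\ref{eq:exact}) cannot hold for all models, with nonnegative terms, unless the inputs are independent. The natural question is how closely it can hold.

\begin{definition}[ANOVA system]\label{def:system}
An ANOVA system for $P$ is a family $(M_A)_{\emptyset\neq A\subseteq D}$ of bounded positive semidefinite operators on $L^2(P)$ such that, for some $c\in[0,1]$ and all $f\in L^2(P)$, the terms $m_A=\langle f,M_Af\rangle$ satisfy
\begin{equation}\label{eq:acc}
c\,T_f(B)\leq\sum_{A\cap B\neq\emptyset}m_A\leq T_f(B)\qquad\text{for all }B\subseteq D.
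\end{equation}
The largest such $c$ is the accuracy of the system. We denote by $c(P)$ the supremum of the accuracies of all systems.
\end{definition}

The terms are thus quadratic in the model, as in (\ref{eq:source}). Expanding $\Phi$ in an orthonormal basis of $\mathcal{G}$ and summing over coordinates shows that (\ref{eq:acc}) then holds for every output kernel. The upper bound with $B=\{l\}$ implies that
\begin{equation}\label{eq:excl}
M_Ag=0\qquad\text{whenever }g=g(X_{-l})\text{ for some }l\in A.
\end{equation}
So an unused input receives nothing, and an additive $f$ has no interaction terms.

Let $\lambda(P)$ be the \emph{Efron--Stein constant} of the inputs, that is, the largest $\lambda\leq1$ such that
\begin{equation}\label{eq:es}
\lambda\,T_f(B)\leq\sum_{l\in B}T_f(\{l\})\qquad\text{for all }f\in L^2(P),\ B\subseteq D.
\end{equation}
It equals $1$ for independent inputs \citep{efr81}. In general, (\ref{eq:es}) is a spectral gap bound for the Gibbs samplers of the conditional distributions of $P$.

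\begin{proposition}[Necessary conditions]\label{prop:nec}
Suppose that every $f\in L^2(P)$ admits nonnegative numbers $m_A$, not necessarily quadratic in $f$, satisfying (\ref{eq:acc}). Then $c\leq\lambda(P)$, and $c=1$ is possible only for independent inputs. In particular $c(P)\leq\lambda(P)$.
\end{proposition}

The proof is in Appendix \ref{sec:pnec}.

\section{Kernel-based sensitivity analysis with dependent inputs}\label{sec:kernel}

\subsection{MMD-based decomposition}

We call $\Theta$ a \emph{splitting variable} if it is defined jointly with $X$, takes values in a standard Borel space, and $X_1,\ldots,X_d$ are conditionally independent given $\Theta$.

\begin{theorem}[ANOVA decomposition for MMD]\label{th:mmd}
Let $P$ be arbitrary and let $\Theta$ be a splitting variable. For $A\subseteq D$ define
\begin{equation*}
\M^2_A=\sum_{B\subseteq A}(-1)^{|A|-|B|}\,\EE\,\M^2(P_Y,P_{Y|X_B,\Theta}).
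\end{equation*}
Then every $\M^2_A$ is nonnegative and
\begin{equation*}
\M^2_\tot=\sum_{A\subseteq D}\M^2_A .
\end{equation*}
For all nonempty $B\subseteq D$,
\begin{equation*}
\sum_{A\cap B\neq\emptyset}\M^2_A\leq T(B),\qquad\sum_{A\supseteq B}\M^2_A\leq\Upsilon(B).
\end{equation*}
The terms with $A\neq\emptyset$ come from an ANOVA system, whose accuracy we denote by $c(\Theta)$.
\end{theorem}

The proof is in Appendix \ref{sec:pmmd}. With independent inputs and constant $\Theta$, this is the MMD theorem of \citet{sdv21}. In general $\M^2_\emptyset=\EE\,\M^2(P_Y,P_{Y|\Theta})$ is the part which is not assigned to any input. It plays the role of the inconclusive outcome in unambiguous state discrimination \citep{iva87}. Taking $B=D$ in (\ref{eq:acc}) gives $\M^2_\emptyset\leq(1-c(\Theta))\M^2_\tot$.

The choice $\Theta=X$ is always allowed and puts everything in $\M^2_\emptyset$. The value of Theorem \ref{th:mmd} therefore rests on lower bounds for $c(\Theta)$, to which we now turn.

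\subsection{Dimension-free accuracy}

\subsubsection{Gibbs distributions}

\begin{assumption}\label{as:gibbs}
The inputs have distribution
\begin{equation*}
P(dx)\propto\exp\Big(\tfrac12\,s(x)^\top Js(x)+\sum_{U\subseteq D}\varphi_U(x_U)\Big)\prod_{l=1}^d\mu_l(dx_l).
\end{equation*}
Here the $\mu_l$ are probability measures, $0\leq\varphi_U\leq b_U<\infty$, $J$ is symmetric positive semidefinite, and $s(x)=(s_1(x_1),\ldots,s_d(x_d))\in\R^d$. For every $t\in\R$, the tilted probability measure $\mu_l^t\propto e^{ts_l}\mu_l$ exists and the variance of $s_l$ under it is at most $1$.
\end{assumption}

The last condition holds if $|s_l|\leq1$, or if $\mu_l$ is standard Gaussian and $s_l(x_l)=x_l$. The sign of $\varphi_U$ is no restriction, since constants may be added. Neither is the sign of $J$ when $|s_l|\leq1$, since its diagonal may be absorbed in the $\mu_l$. With $\Vert J\Vert$ the operator norm, we measure the coupling strength by
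\begin{equation*}
K_0=\Vert J\Vert+\max_l\sum_{U\ni l}(1-e^{-b_U}),\qquad K_1=\Vert J\Vert+\max_l\sum_{U\ni l}|U|\,b_U .
\end{equation*}
Given $X$, draw independently a Gaussian vector $h\sim\mathcal{N}(Js(X),J)$ and Bernoulli variables $\xi_U$ with parameters $1-e^{-\varphi_U(X_U)}$. Set
\begin{equation}\label{eq:theta}
C=\bigcup_{U:\,\xi_U=1}U,\qquad\Theta=(\xi,h,X_C).
\end{equation}

\begin{theorem}[Accuracy for Gibbs inputs]\label{th:gibbs}
Under Assumption \ref{as:gibbs}, the variable (\ref{eq:theta}) is a splitting variable and the following hold.
\begin{itemize}
\item[(a)] $c(\Theta)\geq1-K_0$. In other words, for every model, every output kernel and every $B\subseteq D$,
\begin{equation*}
(1-K_0)\,T(B)\leq\sum_{A\cap B\neq\emptyset}\M^2_A\leq T(B).
\end{equation*}
\item[(b)] If $|s_l|\leq1$ for all $l$, then whatever the size of $K_1$,
\begin{equation*}
e^{-1-5K_1}\,\lambda(P)\leq c(\Theta)\leq c(P)\leq\lambda(P).
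\end{equation*}
Moreover $\sum_{A\supseteq B}\M^2_A\geq e^{-(1+4K_1)|B|}\,\Upsilon(B)$ for all nonempty $B$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{sec:pgibbs}. Part (a) reduces to (\ref{eq:exact}) when $K_0=0$. Unlike conditions of Dobrushin type \citep{sim79}, it does not weight the interactions by their order. It covers the usual bounded-density setting: if the density with respect to a product measure lies in $[a,b]$, the single interaction $U=D$ gives accuracy $a/b$. It also covers densities whose ratio $b/a$ is exponential in $d$.

Part (b) is not restricted to weak coupling. Together with Proposition \ref{prop:nec}, it says that a family of distributions with bounded $K_1$ has a dimension-free decomposition \emph{if and only if} it satisfies a dimension-free Efron--Stein inequality (\ref{eq:es}). In that case, no assignment of nonnegative terms, quadratic or not, improves on ours by more than a constant factor.

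\subsubsection{Gaussian copulas}

Suppose that the inputs have continuous marginals and that their normal scores $Z$ follow $\mathcal{N}(0,\Sigma)$, with $\Sigma$ invertible. Let $\kappa$ be the smallest number for which some positive diagonal matrix $\Lambda$ satisfies
\begin{equation*}
\Lambda\preceq\Sigma\preceq\kappa\Lambda .
\end{equation*}
This is the condition number of $\Sigma$ after the best rescaling of the coordinates. For such a $\Lambda$, write $Z=\Theta+\Lambda^{1/2}Z'$, with independent $\Theta\sim\mathcal{N}(0,\Sigma-\Lambda)$ and $Z'\sim\mathcal{N}(0,I)$.

\begin{theorem}[Optimal accuracy for Gaussian copulas]\label{th:gauss}
For every $d$ and every invertible $\Sigma$,
\begin{equation*}
c(\Theta)=c(P)=\frac1\kappa .
\end{equation*}
Moreover $\sum_{A\supseteq B}\M^2_A\geq\kappa^{-|B|}\,\Upsilon(B)$ for all nonempty $B$. If terms which are not quadratic are allowed, as in Proposition \ref{prop:nec}, one still has $c\leq2/(1+\sqrt\kappa)$.
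\end{theorem}

The proof is in Appendix \ref{sec:pgauss}. It also shows that the bound $1-K_0$ of Theorem \ref{th:gibbs}(a) is attained for every value of $K_0$ in $[0,1)$.

\subsubsection{Arbitrary inputs}

We say that $P$ is Markov for a graph on $D$ if the conditional distribution of each $X_l$ given $X_{-l}$ depends only on the neighbours of $l$. Every distribution is Markov for the complete graph. The next result allows hard constraints and singular distributions.

\begin{theorem}[Accuracy for arbitrary inputs]\label{th:markov}
If $P$ is Markov for a graph of maximum degree $\Delta$, there is a splitting variable such that
\begin{equation*}
\frac{\lambda(P)}{10(\Delta+1)}\leq c(\Theta)\leq c(P)\leq\lambda(P).
\end{equation*}
In particular, for every distribution, $c(P)>0$ if and only if $\lambda(P)>0$.
\end{theorem}

The proof is in Appendix \ref{sec:pmarkov}.

\begin{remark}\label{rem:detect}
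The construction behind Theorem \ref{th:markov} gives no weight to sets that contain an edge. To detect all interactions, let $W_A$ be the orthogonal complement in $L^2(P)$ of the functions of $X_{-l}$, $l\in A$, and let $P_{W_A}$ be the projection onto it. For $0<\delta<1$, replace $M_A$ by $(1-\delta)M_A+\delta2^{-d}P_{W_A}$. Since $\Vert P_{W_A}f\Vert^2\leq T_f(B)$ when $A$ meets $B$, this is an ANOVA system of accuracy at least $(1-\delta)c(\Theta)$. Its terms satisfy $\sum_{A\supseteq B}m_A=0$ if and only if $\Upsilon(B)=0$.
\end{remark}

One might hope to drop all structural assumptions, and to bound $c(P)$ from below using only $\lambda(P)$ and the largest conditional maximal correlation
\begin{equation*}
\rho(P)=\max_{A,B\subseteq D}\Vert E_AE_B-E_{A\cap B}\Vert,\qquad E_A=\EE[\,\cdot\,|X_A].
\end{equation*}
This is impossible.

\begin{proposition}[Weak correlations are not enough]\label{prop:counter}
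For every $\varepsilon\in(0,1/2]$ and every prime $d$, there is a distribution of $d$ inputs with
\begin{equation*}
\rho(P)\leq\varepsilon,\qquad\lambda(P)\geq1-\varepsilon,\qquad c(P)\leq\frac{7\log(4d)}{\varepsilon^2(d-1)} .
\end{equation*}
\end{proposition}

The proof is in Appendix \ref{sec:pcounter}. In particular, the dependence on $\Delta$ in Theorem \ref{th:markov} is optimal up to a logarithm.

\subsection{HSIC-based decomposition}

Let $\kX$ be a measurable kernel on the inputs, not necessarily of product form. Assume that its RKHS is separable and that $\EE\kX(X,X)<\infty$, and put $\phi=\kX(X,\cdot)$. Given an ANOVA system, we apply $M_A$ to each coordinate of $\phi$ and define
\begin{equation*}
\phi_A=M_A\phi,\qquad k_A(x,x')=\langle\phi_A(x),\phi_A(x')\rangle,\qquad k^\star=1+\sum_{A\neq\emptyset}k_A .
\end{equation*}
Recall that HSIC is the squared Hilbert--Schmidt norm of the covariance between the feature maps of $X$ and $Y$ \citep{gre05}.

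\begin{theorem}[ANOVA decomposition for HSIC]\label{th:hsic}
Let $P$ be arbitrary and let $(X',Y')$ be an independent copy of $(X,Y)$. With the input kernel $k^\star$,
\begin{equation*}
\HS(X,Y)=\sum_{A\neq\emptyset}\HS_A,\qquad\HS_A=\EE\big[k_A(X,X')\kY(Y,Y')\big]\geq0 .
\end{equation*}
If $\kX$ is bounded and characteristic, then $\HS_A=0$ if and only if the MMD term $\EE\langle\Phi,M_A\Phi\rangle$ is zero. If the inputs are independent, $\Theta$ is constant and $\kX=\prod_l(1+k_l)$ with zero-mean kernels $k_l$, then $k^\star=\kX$ and the terms are those of \citet{sdv21}.
\end{theorem}

The proof is in Appendix \ref{sec:phsic}. Thus, for a bounded characteristic $\kX$ and a system of positive accuracy, the total HSIC index $\sum_{A\cap B\neq\emptyset}\HS_A$ vanishes exactly when $\Phi$ is a function of $X_{-B}$. The price is that $k_A$ may depend on all the coordinates. Nonnegative terms cannot both vanish for unused inputs and have $\HS(X_l,Y)$ as first-order terms, as the example $Y=X_1$ shows.

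\section{Estimation}\label{sec:estim}

The terms of Theorem \ref{th:mmd} have a pick-freeze form. Draw $(X,\Theta)$, then draw a conditionally independent copy $\tilde X$ of $X$ given $\Theta$. Let $Y^B$ be the output at the point with coordinates $\tilde X_B$ and $X_{-B}$. Conditional independence gives $\EE\kY(Y,Y^B)=\EE\Vert\EE[\Phi|X_{-B},\Theta]\Vert^2$, and hence
\begin{equation*}
\sum_{A\cap B\neq\emptyset}\M^2_A=\EE\big[\kY(Y,Y)-\kY(Y,Y^B)\big].
\end{equation*}
Sample means estimate these sums without bias, and the individual terms follow by M\"obius inversion. Every point at which the model is run has distribution $P$, so no extrapolation is involved.

\section{Examples}\label{sec:ex}

\subsection{An unused input}

Return to $Y=X_1$ with two Gaussian inputs of correlation $r\in(0,1)$ and the linear kernel. With $\Lambda=(1-r)I$ we obtain $\M^2_{\{1\}}=1-r$ and $\M^2_\emptyset=r$. The two terms involving $X_2$ are zero.

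\subsection{Many weakly correlated pairs}

Take $n$ independent copies of this pair and $Y=\prod_{i=1}^n(X_{2i-1}-X_{2i})$, so that $\var\,Y=2^n(1-r)^n$. The hierarchically orthogonal components of $Y$ are the $2^n$ signed monomials of this product, each of variance $1$. Their variances add up to $(1-r)^{-n}\var\,Y$.

By contrast, Theorem \ref{th:mmd} with $\Lambda=(1-r)I$ gives each of these $2^n$ sets the share $2^{-n}$. For every other model and kernel, the accuracy is at least $(1-r)/(1+r)$, whatever $n$.

\subsection{Autoregressive inputs}

If $\Sigma_{lj}=r^{|l-j|}$ with $r\in(0,1)$, the eigenvalues of $\Sigma$ lie between $(1-r)/(1+r)$ and its inverse. The accuracy is therefore at least $(1-r)^2/(1+r)^2$, for a time series of any length.

\section{Conclusion}

The kernel ANOVA decompositions extend to dependent inputs with nonnegative terms and without spurious interactions. Exact agreement with the total indices characterizes independence. Agreement up to a dimension-free factor holds for a wide range of distributions, and we obtained the best factor for Gaussian copulas and a sharp criterion for two other classes.

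Some questions remain. The individual terms depend on the splitting variable, although their sums over groups are determined up to the accuracy. We have not optimized the exponential constant in Theorem \ref{th:gibbs}(b), and we do not know whether the weights $|U|$ are needed there. Finally, Proposition \ref{prop:counter} concerns quadratic terms. We have not determined the general distributions for which terms that are not quadratic can be dimension-free.

\appendix

\section{Proofs}\label{sec:proofs}

The quantities $T$, $\Upsilon$ and $\M^2_A$ are sums over the coordinates of $\Phi$. Except in Appendix \ref{sec:phsic}, it therefore suffices to treat scalar functions. We write $H=L^2(P)$, $H_{-B}$ for the subspace of functions of $X_{-B}$, and $Q_B=I-E_{D\setminus B}$. Thus $T_f(B)=\Vert Q_Bf\Vert^2$ and $\Upsilon_f(B)=\Vert P_{W_B}f\Vert^2$, with $W_B$ as in Remark \ref{rem:detect}.

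\subsection{Proof of Proposition \ref{prop:nec}}\label{sec:pnec}

If $B$ is the union of $B_1,\ldots,B_n$, a set which meets $B$ meets some $B_i$. Since the terms are nonnegative, (\ref{eq:acc}) gives
\begin{equation}\label{eq:subadd}
c\,T_f(B)\leq\sum_{i=1}^nT_f(B_i).
\end{equation}
Taking singletons gives $c\leq\lambda(P)$. Taking $B_1=\{l\}$, $B_2=D\setminus\{l\}$ and $f=f(X_l)$ gives $c\,\var f\leq\EE\var(f|X_{-l})$. If $c=1$, each $X_l$ is therefore independent of $X_{-l}$. \qed

\subsection{Proof of Theorem \ref{th:mmd}}\label{sec:pmmd}

On $L^2(X,\Theta)$, which contains $H$, consider the orthogonal projections
\begin{equation*}
R_B=I-\EE[\,\cdot\,|X_{-B},\Theta],\qquad R_l=R_{\{l\}} .
\end{equation*}
Given $\Theta$, the distribution of $X$ is a product. By Fubini's theorem the $R_l$ commute and $I-R_B=\prod_{l\in B}(I-R_l)$. Hence the operators
\begin{equation*}
\Pi_A=\prod_{l\in A}R_l\prod_{l\notin A}(I-R_l),\qquad A\subseteq D,
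\end{equation*}
are mutually orthogonal projections with sum $I$, and $\EE[\,\cdot\,|X_B,\Theta]=\sum_{A\subseteq B}\Pi_A$.

For centered $f\in H$, M\"obius inversion shows that the term of index $A$ is $\Vert\Pi_Af\Vert^2$. This proves nonnegativity and the sum formula. Moreover
\begin{equation*}
\sum_{A\cap B\neq\emptyset}\Vert\Pi_Af\Vert^2=\Vert R_Bf\Vert^2,\qquad
\sum_{A\supseteq B}\Vert\Pi_Af\Vert^2=\Big\Vert\prod_{l\in B}R_lf\Big\Vert^2 .
\end{equation*}
The projection $R_B$ annihilates $H_{-B}$, and the projection $\prod_{l\in B}R_l$ annihilates every $H_{-l}$ with $l\in B$. The two upper bounds follow. The ANOVA system is $M_Af=\EE[\Pi_Af|X]$. \qed

\subsection{A lower bound on the accuracy}

For $u\in H$ define
\begin{equation*}
N_B=\sum_{l\in B}R_l,\qquad L_Bu=\EE[N_Bu|X],\qquad\mathcal{V}_B(u)=\EE\var(N_Bu|X).
\end{equation*}
On the range of $\Pi_A$, the operator $N_B$ is multiplication by $|A\cap B|$. The operator $L_B$ is bounded and positive semidefinite on $H$, and it annihilates $H_{-B}$.

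\begin{lemma}\label{lem:key}
Let $\Theta$ be a splitting variable.
\begin{itemize}
\item[(i)] Suppose that $P\ll P_{X|\Theta}$ with positive probability, and that for some $K<1$ we have $\mathcal{V}_B(u)\leq K\Vert N_Bu\Vert^2$ for all $u$ and $B$. Then $c(\Theta)\geq1-K$.
\item[(ii)] Suppose that for some $K>0$ and $\epsilon\in(0,1]$ we have $\mathcal{V}_B(u)\leq K\langle u,N_Bu\rangle$ and $\Vert R_lu\Vert^2\geq\epsilon\,T_u(\{l\})$ for all $u$, $B$ and $l$. Then, with $\lambda=\lambda(P)$, $c(\Theta)\geq\epsilon\lambda/(\epsilon\lambda+K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f,u\in H$. Since $R_BN_B=N_B$, expanding $\Vert R_Bf-N_Bu\Vert^2\geq0$ gives
\begin{equation}\label{eq:test}
\Vert R_Bf\Vert^2\geq2\langle f,L_Bu\rangle-\Vert N_Bu\Vert^2,\qquad\text{where}\quad\Vert N_Bu\Vert^2=\Vert L_Bu\Vert^2+\mathcal{V}_B(u).
\end{equation}

(i) If $L_Bu=0$, then $\sum_{l\in B}\Vert R_lu\Vert^2=0$, so $R_Bu=0$. For almost every value of $\Theta$, the function $u$ then agrees $P_{X|\Theta}$-almost surely with a function of $X_{-B}$. Choosing a value for which $P\ll P_{X|\Theta}$ shows that $u\in H_{-B}$. Thus $\ker L_B=H_{-B}$, and the range of $L_B$ is dense in $H_{-B}^\perp$.

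The hypothesis gives $\Vert N_Bu\Vert^2\leq\Vert L_Bu\Vert^2/(1-K)$. Insert this in (\ref{eq:test}) and let $L_Bu$ tend to $(1-K)Q_Bf$. We obtain $\Vert R_Bf\Vert^2\geq(1-K)\Vert Q_Bf\Vert^2$.

(ii) Now $\Vert N_Bu\Vert^2\leq\langle u,(L_B^2+KL_B)u\rangle$. With $u=(L_B+K)^{-1}f$, inequality (\ref{eq:test}) gives
\begin{equation*}
\Vert R_Bf\Vert^2\geq\langle f,L_B(L_B+K)^{-1}f\rangle .
\end{equation*}
By (\ref{eq:es}), $\langle v,L_Bv\rangle=\sum_{l\in B}\Vert R_lv\Vert^2\geq\epsilon\lambda\Vert Q_Bv\Vert^2$ for all $v\in H$. So $L_B$ vanishes on $H_{-B}$ and has spectrum in $[\epsilon\lambda,\infty)$ on $H_{-B}^\perp$. The claim follows because $x\mapsto x/(x+K)$ is increasing.
\end{proof}

\subsection{Proof of Theorem \ref{th:gibbs}}\label{sec:pgibbs}

All operators involved are bounded, so it suffices to prove the inequalities below for bounded $u\in H$.

\paragraph{Conditional independence.}
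Write $h=J^{1/2}g$, where $g\sim\mathcal{N}(J^{1/2}s(X),I)$ given $X$. The joint distribution of $(X,\xi,g)$ is proportional to
\begin{equation*}
e^{-|g|^2/2}\,dg\prod_{U:\,\xi_U=1}\big(e^{\varphi_U(x_U)}-1\big)\prod_le^{h_ls_l(x_l)}\mu_l(dx_l).
\end{equation*}
The product over $U$ involves only $x_C$. Given $\Theta$, the inputs in $C$ are therefore constant, and the others are independent with distributions $\mu_l^{h_l}$. The event $C=\emptyset$ has positive probability, and on it $P\ll P_{X|\Theta}$.

Let $\mu_l^tu$ denote the integral of $u$ in its $l$-th variable against $\mu_l^t$, and let $\chi_l=\one_{\{l\notin C\}}=\prod_{U\ni l}(1-\xi_U)$. Then
\begin{equation*}
R_lu=\chi_l\,\big(u-\mu_l^{h_l}u\big)(X).
\end{equation*}

\paragraph{The conditional variance.}
Given $X$, the variables $\xi_U$ and the vector $h$ are independent. By the Efron--Stein inequality, $\mathcal{V}_B(u)$ is at most the sum of the expected variances of $N_Bu$ with respect to each of them, the others being fixed.

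The part of $N_Bu$ that depends on $\xi_U$ is $N_{U\cap B}u$. It has the form $(1-\xi_U)F$, with $F$ free of $\xi_U$. Put $q=1-e^{-\varphi_U(X_U)}\leq1-e^{-b_U}$. With respect to $\xi_U$, this part has variance $q(1-q)F^2$ and second moment $(1-q)F^2$. The contribution of $\xi_U$ is thus at most $(1-e^{-b_U})\Vert N_{U\cap B}u\Vert^2$.

For $h$, we have $\partial_t\mu_l^tu=\cov_{\mu_l^t}(u,s_l)$, whose square is at most $\var_{\mu_l^t}(u)$ by Assumption \ref{as:gibbs}. The $l$-th term of $N_Bu$ depends on $h$ only through $h_l$. By the Gaussian Poincar\'e inequality, the contribution of $h$ is at most
\begin{equation*}
\Vert J\Vert\sum_{l\in B}\EE\big[\chi_l\var_{\mu_l^{h_l}}(u)\big]=\Vert J\Vert\sum_{l\in B}\Vert R_lu\Vert^2=\Vert J\Vert\,\langle u,N_Bu\rangle .
\end{equation*}
Adding the contributions and diagonalizing with the $\Pi_A$, we get $\mathcal{V}_B(u)\leq\sum_Aw_A\Vert\Pi_Au\Vert^2$, where
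\begin{equation*}
w_A=\sum_U(1-e^{-b_U})\,|A\cap B\cap U|^2+\Vert J\Vert\,|A\cap B| .
\end{equation*}
Let $n=|A\cap B|$. Bound one factor $|A\cap B\cap U|$ by $n$, write the other as $\sum_{l\in A\cap B}\one_{\{l\in U\}}$, and use $n\leq n^2$. This gives $w_A\leq K_0n^2$. Bounding the first factor by $|U|$ instead gives $w_A\leq K_1n$. Hence
\begin{equation}\label{eq:vb}
\mathcal{V}_B(u)\leq K_0\Vert N_Bu\Vert^2\qquad\text{and}\qquad\mathcal{V}_B(u)\leq K_1\langle u,N_Bu\rangle .
\end{equation}
Part (a) is empty if $K_0\geq1$, and otherwise follows from Lemma \ref{lem:key}(i).

\paragraph{Superset importance.}
Assume $|s_l|\leq1$. Fix $B$ with $|B|=m\geq1$, and put $\beta=K_1-\Vert J\Vert$. For $t\in\R^d$ let $u^t=\prod_{l\in B}(I-\mu_l^{t_l})u$ and $\mu_B^t=\bigotimes_{l\in B}\mu_l^{t_l}$. Conditioning on $(X_{-B},\Theta)$ gives
\begin{equation}\label{eq:super}
\Big\Vert\prod_{l\in B}R_lu\Big\Vert^2=\EE\Big[\one_{\{B\cap C=\emptyset\}}\int u^h(y,X_{-B})^2\,\mu_B^h(dy)\Big].
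\end{equation}

Let $\nu$ be the conditional distribution of $X_B$ given $X_{-B}$. The vector $\zeta=h-Js(X)\sim\mathcal{N}(0,J)$ is independent of $(X,\xi)$. Up to an additive constant, $\log(d\mu_B^h/d\nu)(y)$ equals
\begin{equation*}
\big(J_{BB}s_B(X_B)+\zeta_B\big)^\top s_B(y)-\tfrac12s_B(y)^\top J_{BB}s_B(y)-\sum_{U\cap B\neq\emptyset}\varphi_U(y,X_{-B}).
\end{equation*}
Its oscillation in $y$ is at most $\omega=\tfrac52m\Vert J\Vert+2\Vert\zeta_B\Vert_1+m\beta$. Both measures have mass one, so $\mu_B^h\geq e^{-\omega}\nu$. Also, given $(X,\zeta)$, the event $B\cap C=\emptyset$ has probability at least $e^{-m\beta}$.

Take a unit vector $G\in W_B$, and put $a=\EE[Gu|X_{-B}]$ and $b=\EE[G^2|X_{-B}]$. For almost every value of $X_{-B}$, the function $G(\cdot,X_{-B})$ is orthogonal in $L^2(\nu)$ to all bounded functions that omit a coordinate of $B$. For every $t$, the difference $u-u^t$ is a sum of such functions. Hence $a=\int Gu^t\,d\nu$, and $\int(u^t)^2d\nu\geq a^2/b$, with the convention $0/0=0$. By the Cauchy--Schwarz inequality, $\EE[a^2/b]\geq\langle G,u\rangle^2$. So (\ref{eq:super}) is at least
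\begin{equation*}
e^{-m\beta}\,\EE[e^{-\omega}]\,\langle G,u\rangle^2 .
\end{equation*}
Finally, $2\,\EE\Vert\zeta_B\Vert_1\leq2m\Vert J\Vert^{1/2}\leq m(1+\Vert J\Vert)$. By Jensen's inequality, $e^{-m\beta}\EE[e^{-\omega}]\geq e^{-m(1+4K_1)}$. The supremum over $G$ gives the bound on superset importance.

\paragraph{Conclusion.}
If $K_1=0$, part (b) follows from (a). Otherwise, the case $m=1$ above and (\ref{eq:vb}) allow us to apply Lemma \ref{lem:key}(ii) with $K=K_1$ and $\epsilon=e^{-1-4K_1}$. It gives
\begin{equation*}
c(\Theta)\geq\frac{\epsilon\lambda(P)}{1+K_1}\geq e^{-1-5K_1}\lambda(P).
\end{equation*}
The upper bound is Proposition \ref{prop:nec}. \qed

\subsection{Proof of Theorem \ref{th:gauss}}\label{sec:pgauss}

Recoding each input bijectively changes none of the quantities involved. We may therefore assume that $X\sim\mathcal{N}(0,\Sigma)$ with $\Lambda=I$, so that $I\preceq\Sigma\preceq\kappa I$. Put $\Omega=\Sigma^{-1}$.

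\paragraph{The value of $c(P)$.}
Assumption \ref{as:gibbs} holds with $\mu_l=\mathcal{N}(0,1)$, $s(x)=x$, $J=I-\Omega$ and no $\varphi_U$. Here $K_0=\Vert J\Vert\leq1-1/\kappa$. The variable (\ref{eq:theta}) is $h$, and given $h$ we have $X\sim\mathcal{N}(h,I)$. It is thus the variable $\Theta$ of the statement, and Theorem \ref{th:gibbs}(a) gives $c(\Theta)\geq1/\kappa$.

Conversely, take any ANOVA system of accuracy $c>0$, and let $f=v^\top X$. By (\ref{eq:excl}), $M_AX_j=0$ unless $A=\{j\}$. So the only nonzero terms are $m_{\{l\}}=t_lv_l^2$, where $t_l=\langle X_l,M_{\{l\}}X_l\rangle$. With $B=D$, (\ref{eq:acc}) reads $c\Sigma\preceq\mathrm{diag}(t)\preceq\Sigma$. By the definition of $\kappa$, this forces $c\leq1/\kappa$.

\paragraph{Terms that are not quadratic.}
We use a sign-averaging argument, in the spirit of \citet{bra92}. For $f=v^\top X$ we have $T_f(B)=v_B^\top(\Omega_{BB})^{-1}v_B$. Let $S$ be diagonal, with entries $1$ on $B$ and $-1$ elsewhere. Then (\ref{eq:subadd}), applied to $D=B\cup(D\setminus B)$, says that $c\,\Omega^{-1}\preceq2(\Omega+S\Omega S)^{-1}$. Inverting gives $S\Omega S\preceq\alpha\Omega$ with $\alpha=(2-c)/c$, and conjugating by $S$ gives $\Omega\preceq\alpha S\Omega S$. The average of $S\Omega S$ over all $B$ is $\mathrm{diag}(\Omega)$. Hence $\alpha^{-1}\mathrm{diag}(\Omega)\preceq\Omega\preceq\alpha\,\mathrm{diag}(\Omega)$, so $\kappa\leq\alpha^2$. This is $c\leq2/(1+\sqrt\kappa)$.

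\paragraph{Superset importance.}
On polynomials, the adjoint of $\partial_l$ is $\partial_l^*=(\Omega x)_l-\partial_l$ under $P$, and $\tilde\partial_l^*=x_l-h_l-\partial_l$ under $\mathcal{N}(h,I)$. The commutators are $[\partial_l,\partial_j^*]=\Omega_{lj}$ and $[\partial_l,\tilde\partial_j^*]=\delta_{lj}$. A set as subscript denotes the product over its elements.

Fix a polynomial $u$. For polynomial $f$, both $\langle f,\partial_B^*u\rangle$ and $\langle f,\tilde\partial_B^*u\rangle$ equal $\langle\partial_Bf,u\rangle$. By density they agree for all $f\in H$. Since $\tilde\partial_B^*u$ lies in the range of every $R_l$ with $l\in B$,
\begin{equation}\label{eq:dual}
|\langle f,\partial_B^*u\rangle|\leq\Big\Vert\prod_{l\in B}R_lf\Big\Vert\;\Vert\tilde\partial_B^*u\Vert .
\end{equation}
Moving the derivatives to the right in $\partial_B\tilde\partial_B^*$ and $\partial_B\partial_B^*$ (Wick's formula) gives
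\begin{equation*}
\Vert\tilde\partial_B^*u\Vert^2=\sum_{U\subseteq B}\Vert\partial_{B\setminus U}u\Vert^2,\qquad
\Vert\partial_B^*u\Vert^2=\sum_{\substack{U,U'\subseteq B\\|U|=|U'|}}\mathrm{per}(\Omega_{UU'})\,\langle\partial_{B\setminus U}u,\partial_{B\setminus U'}u\rangle ,
\end{equation*}
where $\mathrm{per}$ is the permanent. For $|U|=|U'|=j$, the matrix of permanents is the compression of $\Omega^{\otimes j}$ to the normalized symmetrizations of the tensors $\bigotimes_{l\in U}e_l$. These are orthonormal, so the matrix is at least $\kappa^{-j}I$. Therefore $\Vert\tilde\partial_B^*u\Vert^2\leq\kappa^{|B|}\Vert\partial_B^*u\Vert^2$.

The operator $\partial_B^*$ maps the Wiener chaos of order $n$ into that of order $n+|B|$. The orthogonal complement of its range is thus the closed span of the polynomials $g$ with $\partial_Bg=0$. Every monomial of such a $g$ omits a variable of $B$. So the closure of the range contains $W_B$, and the supremum over $u$ in (\ref{eq:dual}) yields $\Upsilon_f(B)\leq\kappa^{|B|}\Vert\prod_{l\in B}R_lf\Vert^2$. \qed

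\subsection{Proof of Theorem \ref{th:markov}}\label{sec:pmarkov}

Independently of $X$, mark each vertex independently with probability $t=1/(\Delta+1)$. Let $V$ be the set of marked vertices that have no marked neighbour, and put $\Theta=(V,X_{-V})$. No two vertices of $V$ are adjacent, so $\Theta$ is a splitting variable by the Markov property.

With $\chi_l=\one_{\{l\in V\}}$ we have $R_lu=\chi_l\,Q_{\{l\}}u$. Moreover
\begin{equation*}
\pi_l=\EE\chi_l\geq t(1-t)^\Delta\geq\frac1{e(\Delta+1)}=:\epsilon ,
\end{equation*}
so that $\Vert R_lu\Vert^2\geq\epsilon\,T_u(\{l\})$.

We have $\var\chi_l\leq\pi_l$. For adjacent $l$ and $j$, $|\cov(\chi_l,\chi_j)|=\pi_l\pi_j\leq\pi_lt$. For distinct nonadjacent vertices with $n_{lj}$ common neighbours,
\begin{equation*}
0\leq\cov(\chi_l,\chi_j)=\EE[\chi_l\chi_j]\big(1-(1-t)^{n_{lj}}\big)\leq\pi_l\,t^2n_{lj}.
\end{equation*}
Since $\sum_{j\neq l}n_{lj}\leq\Delta^2$, it follows that $\sum_j|\cov(\chi_l,\chi_j)|\leq3\pi_l$. Using $2|xy|\leq x^2+y^2$, we obtain
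\begin{equation*}
\mathcal{V}_B(u)=\sum_{l,j\in B}\cov(\chi_l,\chi_j)\langle Q_{\{l\}}u,Q_{\{j\}}u\rangle\leq3\sum_{l\in B}\pi_l\Vert Q_{\{l\}}u\Vert^2=3\langle u,N_Bu\rangle .
\end{equation*}
Lemma \ref{lem:key}(ii) gives $c(\Theta)\geq\lambda(P)/(1+3e(\Delta+1))\geq\lambda(P)/(10(\Delta+1))$. The upper bound is Proposition \ref{prop:nec}. \qed

\subsection{Proof of Proposition \ref{prop:counter}}\label{sec:pcounter}

Write $\mathbb{Z}_d$ for the integers modulo $d$, and $\psi_b(s)=\exp(-2\pi ibs/d)$ for $b,s\in\mathbb{Z}_d$. We first choose a measure of small bias by the usual random argument \citep{alo94}. Let $\nu$ be the empirical measure of $n=\lfloor5\varepsilon^{-2}\log(4d)\rfloor$ independent uniform points of $\mathbb{Z}_d$. By Hoeffding's inequality for real and imaginary parts, the probability that $|\int\psi_b\,d\nu|>\varepsilon$ for some $b\neq0$ is at most $4d\,e^{-n\varepsilon^2/4}<1$. Fix a $\nu$ for which this does not happen. The $\psi_b$ are then unit vectors of $L^2(\nu)$ with $|\langle\psi_b,\psi_{b'}\rangle|\leq\varepsilon$ for $b\neq b'$.

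Let $P(x)=d^{1-d}\,\nu(x_1+\cdots+x_d)$ on $\mathbb{Z}_d^d$. The sum $\sigma=X_1+\cdots+X_d$ has distribution $\nu$ and is independent of each $X_{-l}$. We work with complex functions, to which (\ref{eq:acc}) extends through real and imaginary parts. Then $H$ is the orthogonal sum of the spaces
\begin{equation*}
H^a=\big\{e^{2\pi i\,a\cdot X/d}\,g(\sigma):\ g\in L^2(\nu)\big\}\simeq L^2(\nu),
\end{equation*}
where $a$ ranges over $\mathbb{Z}_d^d$ modulo constant vectors.

The function $e^{2\pi i\,a\cdot X/d}\psi_{a_l}(\sigma)$ depends only on $X_{-l}$. By independence of $\sigma$ and $X_{-l}$, the projection $I-Q_{\{l\}}$ therefore acts on $H^a$ as the rank-one projection onto $\psi_{a_l}$. Let $B$ be nonempty. If $a_l=b$ for all $l\in B$, the function above depends only on $X_{-B}$, and $I-Q_B$ acts as the projection onto $\psi_b$. If $a$ is not constant on $B$, then $I-Q_B$ vanishes on $H^a$, because two distinct lines meet only at zero.

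It follows that $\Vert(I-Q_B)(I-Q_{B'})-(I-Q_{B\cup B'})\Vert\leq\varepsilon$ on each $H^a$, that is, $\rho(P)\leq\varepsilon$. If $a$ is constant on $B$, then $\sum_{l\in B}Q_{\{l\}}=|B|Q_B$ on $H^a$. Otherwise there are $l,j\in B$ with $a_l\neq a_j$, and $Q_{\{l\}}+Q_{\{j\}}\succeq(1-\varepsilon)I$ on $H^a$. Hence $\lambda(P)\geq1-\varepsilon$.

Now take $a=(0,1,\ldots,d-1)$ and $f=e^{2\pi i\,a\cdot X/d}$. Then $\Vert f\Vert=1$, and $T_f(\{l\})\geq1-\varepsilon^2$ for $d-1$ values of $l$. Chebotarev's theorem states that every square submatrix of the Fourier matrix of prime order is invertible \citep[see][]{tao05}. Since $\nu$ has at most $n$ atoms, the $\psi_{a_l}$ with $l\in A$ span $L^2(\nu)$ as soon as $|A|\geq n$. For such $A$ we have $f\in\sum_{l\in A}H_{-l}$, and $M_Af=0$ by (\ref{eq:excl}). Any system of accuracy $c$ thus satisfies
\begin{equation*}
c\,(d-1)(1-\varepsilon^2)\leq c\sum_lT_f(\{l\})\leq\sum_A|A|\,m_A\leq n\,T_f(D)\leq n .
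\end{equation*}
The bound follows from $1-\varepsilon^2\geq3/4$. \qed

\subsection{Proof of Theorem \ref{th:hsic}}\label{sec:phsic}

The operator $M_A$ is self-adjoint and annihilates constants, so $\phi_A$ is centered. The kernel $k^\star$ has feature map $(1,(\phi_A)_{A\neq\emptyset})$, and hence
\begin{equation*}
\HS(X,Y)=\sum_{A\neq\emptyset}\Vert\EE[\phi_A\otimes\Phi]\Vert^2=\sum_{A\neq\emptyset}\HS_A .
\end{equation*}
By self-adjointness, $\HS_A=\Vert\EE[\phi\otimes M_A\Phi]\Vert^2$.

Suppose that $\kX$ is bounded and characteristic, and let $g$ be a coordinate of $M_A\Phi$. It is centered, so the measures $g_+P$ and $g_-P$ have the same mass. If $\EE[g\phi]=0$, they also have the same kernel mean embedding, and so $g=0$. Thus $\HS_A=0$ if and only if $M_A\Phi=0$. As $M_A$ is positive semidefinite, this is equivalent to $\EE\langle\Phi,M_A\Phi\rangle=0$.

Finally, let the inputs be independent and $\Theta$ constant, so that $M_A=\Pi_A$. If $\kX=\prod_l(1+k_l)$, we may use the feature map $\bigotimes_l(1,k_l(X_l,\cdot))$. It is the direct sum of the tensors $\bigotimes_{l\in A}k_l(X_l,\cdot)$ over $A\subseteq D$. The $k_l$ have zero mean, so $\Pi_A$ selects the tensor of index $A$. Therefore $k_A=\prod_{l\in A}k_l$ and $k^\star=\kX$. The sum $\sum_{\emptyset\neq A\subseteq B}\HS_A$ is then $\HS(X_B,Y)$ for the kernel $\prod_{l\in B}(1+k_l)$, and M\"obius inversion gives the formula of \citet{sdv21}. \qed

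\end{document}
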